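\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\qed}{\hfill$\square$\bigskip}

\begin{document}

\begin{center}
\textbf{\Large The $C^{0,1}$ Fukushima-Dirichlet decomposition\\[2pt]
by a change of test martingale}

\vspace{4mm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{4mm}

\textbf{A.M.S. Subject Classification}: 60G44, 60G48, 60H05.

\vspace{3mm}

\textbf{Key words}: Weak Dirichlet processes, calculus via regularization,
chain rule.

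\vspace{3mm}

\textbf{Abstract.} Gozzi and Russo showed that $u(\cdot,D)$ is a weak
Dirichlet process whenever $u$ is of class $C^{0,1}$ and $D$ is a weak
Dirichlet process with all its mutual covariations. We give a simpler proof.
The gradient of $u$ is moved onto the test martingale $N$ by the identity
\[
[u(\cdot,D),N]=\sum_i\Big[D^i,\int_0^\cdot\partial_{x_i}u(r,D_r)\,dN_r\Big],
\]
whose right-hand side is computed directly from the definition of a weak
Dirichlet process. A single elementary estimate controls both the time and
the space increment of $u$. It replaces the two separate arguments of the
earlier proofs, a stochastic Fubini argument and a weak convergence argument
for random signed measures. Only classical It\^o calculus is assumed.

\section{Introduction}

Verification arguments in stochastic control require the martingale part of
$u(s,D_s)$, where $D$ is the state process and $u$ is often too rough for
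It\^o's formula. Decompositions into a martingale and a remainder of zero
energy go back to Fukushima \cite{FOT} and, in pathwise form, to F\"ollmer
\cite{Fo2}. When $u$ is merely continuous in time, the remainder need not have
a quadratic variation. The appropriate class is then that of weak Dirichlet
processes \cite{ER,GR}, the sums $D=M+A$ of a local martingale and an adapted
process with $[A,N]=0$ for all continuous local martingales $N$.

The main result of Gozzi and Russo \cite[Proposition 3.10 and Corollary
3.11]{GR} concerns such a process $D$ with all its mutual covariations. For
$u\in C^{0,1}$, it asserts that $Y=u(\cdot,D)$ is weak Dirichlet, with
martingale part $Y_0+\int H\cdot dM$, where $H=\partial_xu(\cdot,D)$. We prove
this result again, in every dimension and under the same hypotheses.

The proof in \cite{GR} splits the increment of $Y$ over $[r,r+\eps]$ into a
time part and a space part, and treats them by unrelated methods. The time
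part is turned into an It\^o integral by exchanging a Lebesgue integral with a
stochastic one, and is then estimated. The space part requires a passage to
the limit in integrals against the random signed measures
\[
\eps^{-1}(D_{r+\eps}-D_r)(N_{r+\eps}-N_r)\,dr .
\]
The later proofs that we have seen keep this scheme. Bouchard, Loeper and Tan
\cite{BLT}, following Bandini and Russo \cite{BR1}, use both steps and take
the second from the appendix of \cite{BR1}. Fie{\ss}inger and Stadje \cite{FS}
take it from \cite[Proposition 1.2]{RV95}.

These proofs apply the hypothesis on $A$ to the same martingale $N$ against
which $Y$ is tested. We apply it to $L=\int H\,dN$ instead. All that has to be
checked for the space part is then that $L_{r+\eps}-L_r$ is close to
$H_r(N_{r+\eps}-N_r)$, which is It\^o's isometry. The same bound, followed by
Doob's inequality on a grid, disposes of the time part. Thus one lemma does
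the work of both methods. The lemma also yields the two facts about
regularization of martingales that we need, so no result of the calculus via
regularization has to be quoted.

Several ingredients are borrowed. The splitting of the increment, the
Cauchy-Schwarz bound on the Taylor remainder, and the use of localization and
Doob's inequality for the time part come from \cite{GR}. Estimates like Lemma
\ref{lm}(i) appear, for other purposes, in \cite[Section 2.3.1]{BLT} and
\cite[Remark 3.8]{GORT}. Writing a regularized integral as an average of
Riemann sums is folklore. For martingales, moving an integrand across a
bracket is the Kunita-Watanabe identity; see \cite{RV07} for regularized
brackets. Corollary \ref{co:classical} is due to Russo and Vallois
\cite{RV93,RV95}. The formula for $C^{1,2}$ functions that accompanies the
decomposition is the It\^o formula of \cite{Fo1,RV95}, and we include its
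usual proof for completeness. What we have not found in the literature is the
proof of the chain rule by a change of test martingale, and the resulting
reduction to one estimate.

Section \ref{sec:prelim} fixes the notation and proves the estimate. Section
\ref{sec:dec} proves the decomposition. Section \ref{sec:rep}, on which
nothing else depends, revisits its application to parabolic equations.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We work on a probability space with a filtration $(\F_s)_{s\ge0}$ satisfying
the usual conditions. As in \cite{GR}, processes, and in particular local
martingales, are continuous. The abbreviation u.c.p.\ means that the supremum
of the error on each compact time interval tends to $0$ in probability. The
space $C^{0,1}$ consists of the functions $u:\R_+\times\R^n\to\R$ for which
$u$ and $\partial_xu$ are continuous, with the topology of locally uniform
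convergence of both. In $C^{1,2}$, the derivatives $\partial_tu$ and
$\partial_{xx}u$ are continuous as well. The classical bracket of local
martingales is written $\langle M,N\rangle$. We use freely Doob's $L^2$
inequality and the basic properties of the It\^o integral
\cite[Chapter IV]{RY}.

Throughout, $T>0$ is an arbitrary fixed horizon and $\eps\in(0,1]$ tends to
$0$. For real or vector processes we put
\[
\Delta X_r=X_{r+\eps}-X_r,\qquad I_\eps(\xi)_s=\frac1\eps\int_0^s\xi_r\,dr,
\]
\[
|\xi|_\infty=\sup_{r\le T}|\xi_r|,\qquad
\|\xi\|_\eps^2=\frac1\eps\int_0^T|\xi_r|^2\,dr .
\]
Random variables $Z_\eps$ are called bounded in probability if
$\limsup_{\eps\to0}\mathbb{P}(|Z_\eps|>c)$ tends to $0$ as $c\to\infty$.

\subsection{The calculus via regularization}

The forward integral and the covariation are the u.c.p.\ limits
\[
\int_0^\cdot H\cdot d^-X=\lim_{\eps\to0}I_\eps(H\cdot\Delta X),\qquad
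[X,Y]=\lim_{\eps\to0}I_\eps(\Delta X\,\Delta Y),
\]
when they exist. A vector process $X$ has all its mutual covariations if every
$[X^i,X^j]$ exists. In that case $\|\Delta X\|_\eps$ is bounded in
probability, because its square converges to $\sum_i[X^i,X^i]_T$.

We shall use two pathwise facts. First, locally uniformly in $s$,
\begin{equation}\label{eq:tel}
I_\eps(\Delta X)_s=\frac1\eps\int_s^{s+\eps}X_r\,dr-\frac1\eps\int_0^\eps X_r\,dr
\longrightarrow X_s-X_0 .
\end{equation}
Second, by the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:cs}
|I_\eps(\xi\cdot\eta)|_\infty\le\|\xi\|_\eps\,\|\eta\|_\eps .
\end{equation}

\begin{Lemma}\label{lm}
Let $N$ be a local martingale, and let $H^\eps,H$ be real adapted processes
with $H^\eps\to H$ u.c.p. Put $L=\int_0^\cdot H\,dN$ and
$\xi^\eps=H^\eps\Delta N-\Delta L$. Then, in probability,
\[
\mathrm{(i)}\quad\|\xi^\eps\|_\eps\to0,\qquad\qquad
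\mathrm{(ii)}\quad|I_\eps(\xi^\eps)|_\infty\to0 .
\]
\end{Lemma}

\textbf{Proof.} Stop $N$ when $\langle N\rangle$ reaches $k$, and truncate
$H^\eps$ and $H$ at $\pm k$. This preserves the hypotheses. It leaves
$\xi^\eps$ unchanged on $[0,T]$ on the event where $\langle N\rangle$ and
$|H|+1$ stay below $k$ up to time $T+1$ and $|H^\eps-H|_\infty\le1$. That
event has probability close to $1$ for $k$ large and $\eps$ small. So we may
assume that $\langle N\rangle$, $|H^\eps|$ and $|H|$ are at most $k$.

(i) Since $H^\eps_r$ is $\F_r$-measurable,
\begin{equation}\label{eq:xi}
\xi^\eps_r=\int_r^{r+\eps}(H^\eps_r-H_\lambda)\,dN_\lambda .
\end{equation}
Let $\delta_\eps$ be the supremum of $|H^\eps_r-H_\lambda|$ over $r\le T$ and
$r\le\lambda\le r+\eps$. Then $\delta_\eps\le2k$ and $\delta_\eps\to0$ in
probability. By It\^o's isometry and the equality in (\ref{eq:tel}),
\[
\E\|\xi^\eps\|_\eps^2\le
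\E\big[\delta_\eps^2\,I_\eps(\Delta\langle N\rangle)_T\big]
\le k\,\E\delta_\eps^2\longrightarrow0 .
\]

(ii) Cutting $[0,s]$ at the multiples of $\eps$ gives
\[
I_\eps(\xi^\eps)_s=\frac1\eps\int_0^\eps X^\theta_s\,d\theta,
\qquad\text{where}\quad
X^\theta_s=\sum_{j\ge0:\ \theta+j\eps\le s}\xi^\eps_{\theta+j\eps}.
\]
For fixed $\theta$, the terms of this sum are martingale differences, by
(\ref{eq:xi}). The inequalities of Jensen and Doob therefore give
\[
\E|I_\eps(\xi^\eps)|_\infty^2
\le\frac4\eps\int_0^\eps\sum_{j\ge0:\ \theta+j\eps\le T}
\E|\xi^\eps_{\theta+j\eps}|^2\,d\theta
=4\,\E\|\xi^\eps\|_\eps^2\longrightarrow0 .
\]
\qed

\begin{Corollary}\label{co:classical}
If $M,N$ are local martingales and $H$ is adapted, then
$\int_0^\cdot H\,d^-N=\int_0^\cdot H\,dN$ and $[M,N]=\langle M,N\rangle$.
\end{Corollary}

\textbf{Proof.} The first claim follows from (ii) with $H^\eps=H$ and from
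(\ref{eq:tel}). For $H^\eps=H=N$, the formula $N^2=N_0^2+2L+\langle N\rangle$
gives $(\Delta N)^2=\Delta\langle N\rangle-2\xi^\eps$. Hence
$[N,N]=\langle N\rangle$ in the same way, and we polarize. \qed

\section{Fukushima-Dirichlet decomposition}\label{sec:dec}

\subsection{Definitions and remarks}

\begin{Definition}
A real adapted process $A$ with $A_0=0$ has \textbf{weak zero energy} if
$[A,N]=0$ for all local martingales $N$. A \textbf{weak Dirichlet} process is
a sum $D=M+A$ of a local martingale and a process of weak zero energy. For
vector processes, both notions are understood componentwise.
\end{Definition}

\begin{Remark}\label{rm:unique}\upshape
A local martingale $Z$ of weak zero energy vanishes, since $Z_0=0$ and
$\langle Z\rangle=[Z,Z]=0$. So $D$ determines $M$ and $A$. By (\ref{eq:cs}),
an adapted process $A$ with $A_0=0$ and $[A,A]=0$ has weak zero energy. This
applies in particular when $A$ has bounded variation.
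\end{Remark}

\begin{Example}\label{ex}\upshape
Suppose that $A_0=0$ and that the whole path of $A$ is $\F_0$-measurable.
Lemma \ref{lm}(ii), with $H^\eps=\Delta A$ and $H=0$, shows that $A$ has weak
zero energy (compare \cite[Example 3.6]{GR}). If $A$ has the law of a Brownian
motion, then nevertheless $[A,A]_s=s$.
\end{Example}

\subsection{The decomposition for $C^{0,1}$ functions}

\begin{Theorem}[Gozzi and Russo]\label{th:main}
Let $D=M+A$ be an $\R^n$-valued weak Dirichlet process with all its mutual
covariations. There is a linear map $\B^D$, from $C^{0,1}$ to the real
continuous adapted processes, such that for $0\le t\le s$
\begin{equation}\label{eq:dec}
u(s,D_s)=u(t,D_t)+\int_t^s\partial_xu(r,D_r)\cdot dM_r+\B^D(u)_s-\B^D(u)_t ,
\end{equation}
and the following hold.
\begin{enumerate}
\item[a)] $\B^D$ is continuous for the u.c.p.\ topology.
\item[b)] For $u\in C^{1,2}$, the forward integral below exists and
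\begin{align*}
\B^D(u)_s={}&\int_0^s\partial_tu(r,D_r)\,dr
+\int_0^s\partial_xu(r,D_r)\cdot d^-A_r\\
&+\frac12\sum_{i,j}\int_0^s\partial_{x_ix_j}u(r,D_r)\,d[D^i,D^j]_r .
\end{align*}
\item[c)] For every $u\in C^{0,1}$, the process $\B^D(u)$ has weak zero energy.
\end{enumerate}
In particular, $u(\cdot,D)$ is weak Dirichlet, and its martingale part is
$u(0,D_0)+\int_0^\cdot\partial_xu(r,D_r)\cdot dM_r$.
\end{Theorem}

\begin{Remark}\upshape
In the arXiv version of \cite{GR}, the last term of b) is misprinted as
$\int\partial_{xx}u\,d[M,M]$. The It\^o formula invoked there gives the term
written above. Both corrections are visible for $u(t,x)=x^2$: an
$(\F_s)$-Brownian motion requires the factor $\frac12$, and Example \ref{ex}
requires $[D,D]$ in place of $[M,M]$.
\end{Remark}

\textbf{Proof} (of the Theorem). Put
\[
Y=u(\cdot,D),\qquad H=\partial_xu(\cdot,D),\qquad
\tilde M=\int_0^\cdot H\cdot dM,
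\]
and define $\B^D(u)=Y-Y_0-\tilde M$. Linearity and (\ref{eq:dec}) are then
immediate. The three properties are proved independently. The first two are
routine, and c) is the substance of the theorem.

\medskip
\emph{Property a).} If $u\to0$ in $C^{0,1}$ along a sequence, then $Y$ and $H$
tend to $0$ locally uniformly on each path. Hence
$\langle\tilde M\rangle_T\to0$ a.s., which implies $\tilde M\to0$ u.c.p.

\medskip
\emph{Property b).} Expand $u$ in space at time $r$, and then in time at the
point $D_{r+\eps}$. Taylor's formula gives
\[
\Delta Y=\eps\,p^\eps+H\cdot\Delta M+H\cdot\Delta A
+\frac12\sum_{i,j}q^\eps_{ij}\,\Delta D^i\Delta D^j ,
\]
where $p^\eps\to\partial_tu(\cdot,D)$ and
$q^\eps_{ij}\to q_{ij}=\partial_{x_ix_j}u(\cdot,D)$ locally uniformly on each
path. Apply $I_\eps$. By (\ref{eq:tel}) and Corollary \ref{co:classical}, both
the convergence of $I_\eps(H\cdot\Delta A)$ and the formula will follow from
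\[
I_\eps(q^\eps_{ij}\,\Delta D^i\Delta D^j)\longrightarrow
\int_0^\cdot q_{ij}\,d[D^i,D^j]\qquad\text{u.c.p.}
\]
Here $[D^i,D^j]$ has finite total variation $V$ on $[0,T]$, by polarization.
If both integrands are replaced by the step function
$\bar q(r)=q_{ij}(\lfloor mr\rfloor/m)$, the convergence holds by the
definition of $[D^i,D^j]$. The replacement costs at most
$|q^\eps_{ij}-\bar q|_\infty\|\Delta D\|_\eps^2+|q_{ij}-\bar q|_\infty V$,
which vanishes in probability as $\eps\to0$ and then $m\to\infty$.

\medskip
\emph{Property c).} Given a local martingale $N$, introduce the new test
martingales $L^i=\int_0^\cdot H^i\,dN$. We have
$\Delta Y=K^\eps+G^\eps\cdot\Delta D$, where
\[
K^\eps_r=u(r+\eps,D_r)-u(r,D_r),\qquad
G^\eps_r=\int_0^1\partial_xu(r+\eps,D_r+\alpha\Delta D_r)\,d\alpha .
\]
The process $K^\eps$ is adapted. Since $u$ and $\partial_xu$ are uniformly
continuous on compact sets, $K^\eps\to0$ and $G^\eps\to H$ locally uniformly
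on each path. Now
\begin{equation}\label{eq:key}
\begin{split}
\Delta Y\,\Delta N-\Delta D\cdot\Delta L
={}&K^\eps\Delta N+\Delta D\cdot(H\Delta N-\Delta L)\\
&+\Delta D\cdot(G^\eps-H)\,\Delta N .
\end{split}
\end{equation}
Apply $I_\eps$. By (\ref{eq:cs}), the supremum of the result on $[0,T]$ is at
most
\[
|I_\eps(K^\eps\Delta N)|_\infty
+\|\Delta D\|_\eps\,\|H\Delta N-\Delta L\|_\eps
+|G^\eps-H|_\infty\,\|\Delta D\|_\eps\,\|\Delta N\|_\eps .
\]
The factors $\|\Delta D\|_\eps$ and $\|\Delta N\|_\eps$ are bounded in
probability. So all three terms tend to $0$ in probability: the first by Lemma
\ref{lm}(ii) applied to $K^\eps\to0$, the second by Lemma \ref{lm}(i) applied
to each $H^i$, and the third because $G^\eps\to H$.

By hypothesis $[A^i,L^i]=0$, so $[D^i,L^i]$ exists and equals
$\langle M^i,L^i\rangle$. Therefore $[Y,N]$ exists, and
\[
[Y,N]=\sum_i[D^i,L^i]=\sum_i\int_0^\cdot H^i\,d\langle M^i,N\rangle
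=[\tilde M,N].
\]
This says that $[\B^D(u),N]=0$. \qed

\begin{Remark}\upshape
The estimate of (\ref{eq:key}) uses only that $D$ is adapted and that
$\|\Delta D\|_\eps$ is bounded in probability for each $T$. Thus c) holds for
every weak Dirichlet process with this property, whether or not the brackets
$[D^i,D^j]$ exist. For real processes, possibly with jumps, this extension is
due to Bandini and Russo \cite{BR2}.
\end{Remark}

\subsection{The decomposition for $C^{\frac12+\gamma,1}$ functions}

The same lemma gives the companion result \cite[Proposition 3.14]{GR} on
Dirichlet processes.

\begin{Proposition}
In Theorem \ref{th:main}, assume that $[A^i,A^i]=0$ for all $i$. Assume also
that $u\in C^{0,1}$ is H\"older continuous in time of order
$\frac12+\gamma$, with $\gamma>0$, uniformly on compact sets. Then $\B^D(u)$
has zero quadratic variation.
\end{Proposition}

\textbf{Proof.} In the notation above,
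\[
\Delta\B^D(u)=K^\eps+(G^\eps-H)\cdot\Delta D+H\cdot\Delta A
+(H\cdot\Delta M-\Delta\tilde M).
\]
On each path $\|K^\eps\|_\eps=O(\eps^\gamma)$. The next two terms have norms
at most $|G^\eps-H|_\infty\|\Delta D\|_\eps$ and
$|H|_\infty\|\Delta A\|_\eps$. Lemma \ref{lm}(i), with $N=M^i$, handles the
last term. Hence $\|\Delta\B^D(u)\|_\eps\to0$ in probability. \qed

\section{Representation of $\B$ for strong solutions of a PDE}\label{sec:rep}

In this section time runs over $[0,T]$. Processes are kept constant after $T$,
and functions are extended past $T$ with the same regularity. Given continuous
$b$, $\sigma$ and $h$, write
\[
\mathcal{L}_0v=\partial_tv+b\cdot\partial_xv
+\tfrac12\mathrm{Tr}(\sigma^*\partial_{xx}v\,\sigma).
\]
Let $u\in C^{0,1}$ be a strong solution of $\mathcal{L}_0u=h$. This means that
$u_m\to u$ and $\mathcal{L}_0u_m\to h$ locally uniformly for some
$u_m\in C^{1,2}$. Let
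\[
S=x+\int_0^\cdot\sigma(r,S_r)\,dW_r+A ,
\]
where $W$ is an $(\F_s)$-Brownian motion and $A$ is adapted, with $A_0=0$ and
$[A^i,A^i]=0$ for all $i$. Whenever the forward integral exists, set
\[
J(v)=\int_0^\cdot\partial_xv(r,S_r)\cdot d^-A_r
-\int_0^\cdot(b\cdot\partial_xv)(r,S_r)\,dr .
\]

\begin{Proposition}\label{pr:rep}
Assume that $J(u)$ exists and that $J(u_m)\to J(u)$ u.c.p. Then
\begin{equation}\label{eq:rep}
\B^S(u)=\int_0^\cdot h(r,S_r)\,dr+J(u)
\end{equation}
if and only if $J(u)$ has weak zero energy. This is always so when $A$ has
bounded variation.
\end{Proposition}

\textbf{Proof.} By (\ref{eq:cs}) and Corollary \ref{co:classical},
$[S^i,S^j]=\int_0^\cdot(\sigma\sigma^*)_{ij}(r,S_r)\,dr$. Let $B$ be the
right-hand side of (\ref{eq:rep}). Property b) gives
\[
\B^S(u_m)=\int_0^\cdot\mathcal{L}_0u_m(r,S_r)\,dr+J(u_m)\longrightarrow B .
\]
So the local martingales $X^m=u_m(\cdot,S)-u_m(0,x)-\B^S(u_m)$ converge
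u.c.p.\ to $X=u(\cdot,S)-u(0,x)-B$.

The limit $X$ is a local martingale. Indeed, let $\tau$ be the first time at
which $|X|=k$, and $\tau_m$ the first time at which $|X^m|=k+1$. The
martingales $X^m_{s\wedge\tau\wedge\tau_m}$ are bounded by $k+1$ and converge
to $X_{s\wedge\tau}$ in probability, hence in $L^1$.

It follows from (\ref{eq:dec}) that $\B^S(u)-B$ is a local martingale. By c)
and Remark \ref{rm:unique}, it vanishes exactly when $J(u)$ has weak zero
energy. If $A$ has bounded variation, the ordinary Fubini theorem identifies
the forward integral with a Stieltjes integral, so $J(u)$ has bounded
variation too. \qed

\begin{Remark}\upshape
The choice $A=\int_0^\cdot b_1(r,S_r)\,dr$ gives \cite[Corollary 4.6]{GR}, the
case needed in control theory. Theorem 4.5 of the arXiv version of \cite{GR}
states (\ref{eq:rep}) for all weak zero energy processes $A$ with mutual
covariations, and needs a restriction. Take $b=\sigma=h=0$, $u=u_m=x^2$, and
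let $S=A$ be the Brownian path of Example \ref{ex}. Then b) gives
$\B^S(u)_s=J(u)_s+s$. We do not settle whether the condition on $J(u)$ in
Proposition \ref{pr:rep} is automatic when $A$ merely has zero quadratic
variation.
\end{Remark}

\end{document}
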